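\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\rit{{\mathbb R}}
\def\eps{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Remarks{{\noindent \it Remarks. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\centerline{\Large \bf Long waves for linearized Navier Stokes equations}
\bigskip
\centerline{\Large \bf near a shear layer: a short proof}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{Abstract}

We give a short proof of the theorem of Bian and Grenier on the long wave instability of shear layers. There is a simple eigenvalue which is unstable exactly between two wave numbers, of orders $\nu^{1/4}$ and $\nu^{1/6}$, and its largest growth rate is equivalent to $C_1\nu^{1/2}$. Two changes of unknown turn the Orr Sommerfeld equation into a second order equation with a term of rank one, so that Rayleigh's equation is never solved. We also show that the bound on the Green function in the original statement is false. We replace it by a bound with the optimal decay rate, under a condition on the tail of the profile without which decay can fail.

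\section{Introduction}

This paper deals with the large time behaviour of the Navier Stokes equations in $\rit\times\rit_+$, linearized at a shear flow $(U(y),0)$:
$$
\partial_t v+U\partial_x v+v_2U'e_1-\nu\Delta v+\nabla p=0,\qquad \nabla\cdot v=0,\qquad v|_{y=0}=0 .
$$
After a Fourier transform in $x$ they read $\partial_t v_\alpha+L_{NS,\alpha}v_\alpha=0$, $v_\alpha(0)=v_{\alpha,0}$. The operator $L_{NS,\alpha}$ acts on the divergence free fields of $L^2(\rit_+)$ which are tangent to the wall, with domain $H^2\cap H^1_0$. We assume that, for some $\beta>0$,
\beq\tag{H1}
U\in C^4,\quad U(0)=0,\quad U'>0\ \hbox{on }[0,\infty),\quad |U^{(j)}|\lesssim e^{-\beta y}\quad(1\le j\le4),
\eeq
and we call $U_+$ the limit of $U$. The concave analytic profiles of \cite{BG} satisfy (H1). Indeed $U'$ is nonnegative, nonincreasing and cannot vanish on a half line, and Cauchy's estimates bound the derivatives.

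Such flows carry slowly growing viscous waves, found by Tollmien, Schlichting and Lin (see \cite{DR}). Grenier, Guo and Nguyen \cite{GGN} constructed these waves by an iteration which alternates between the Rayleigh and Airy equations. Bian and Grenier \cite{BG} described the whole unstable interval and the Green function, starting from four solutions of the Orr Sommerfeld equation and from some numerical observations. Chen, Wu and Zhang \cite{CWZ} obtained neutral modes without analyticity. Li, Wang and Zhang \cite{LWZ} proved uniqueness and transversality of the neutral branches for Poiseuille flow. Both works refine the iteration of \cite{GGN}. A formal account is given in \cite{BDG}.

Our main result is Theorem 1.1 of \cite{BG}, with the corrections explained below. As in section 2 of \cite{BG}, we work in the regime where $\nu/|\alpha|$ is small. For the last item only, we assume that, for some $0<\beta'\le\beta$,
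\beq\tag{H2}
U'\gtrsim e^{-\beta y},\qquad |(U''/U')'|+|(U''/U')''|\lesssim e^{-\beta'y}.
\eeq
This holds for $U_+(1-e^{-\beta y})$ and for finite sums of such profiles.

\begin{theorem}\label{main}
Assume (H1) and $U''(0)<0$, and fix $0<r\le1/2$. There are positive constants $C_-^{def}<C_-$, $C_+<C_+^{def}$, $C_1$, $C_\theta$ such that the following holds when $|\alpha|$ and $\nu/|\alpha|$ are small enough. Let $\alpha_-^{def}=C_-^{def}\nu^{1/4}$, $\alpha_+^{def}=C_+^{def}\nu^{1/6}$ and $I_\nu=[\alpha_-^{def},\alpha_+^{def}]$.
\begin{itemize}
\item[i)] If $|\alpha|\in I_\nu$, then $-L_{NS,\alpha}$ has an algebraically simple eigenvalue $\lambda(\alpha,\nu)$. The corresponding part of the solution is
$$
P_{\alpha,\nu}v_{\alpha,0}=e^{\lambda(\alpha,\nu)t}\bigl(v_{\alpha,0}\,|\,v^\star(\alpha,\nu)\bigr)_{L^2}\,v(\alpha,\nu),
$$
where $v$ is an eigenvector and $v^\star$ a unit eigenvector of the adjoint. If $|\alpha|\notin I_\nu$ we set $P_{\alpha,\nu}=0$.

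\item[ii)] There are $\alpha_-(\nu)\sim C_-\nu^{1/4}$ and $\alpha_+(\nu)\sim C_+\nu^{1/6}$ such that $\Re\lambda>0$ for $\alpha_-<|\alpha|<\alpha_+$, and $\Re\lambda<0$ for $|\alpha|\in I_\nu\setminus[\alpha_-,\alpha_+]$. Moreover $\sup_{I_\nu}|\Re\lambda|\sim C_1\nu^{1/2}$.

\item[iii)] Let $\theta=C_\theta\nu^{1/3}|\alpha|^{2/3}$ if $|\alpha|\le\alpha_+^{def}$, and $\theta=C_\theta\nu^{1/2}$ otherwise. Apart from the eigenvalue of i), the spectrum of $-L_{NS,\alpha}$ in $\Re\lambda\ge-\theta$ lies in the disc of centre $-i\alpha U_+-\nu\alpha^2$ and radius $r|\alpha|U_+$.

\item[iv)] Assume also (H2), and let $\eta=|\alpha|^{5/3}\nu^{-2/3}+|\alpha|^{1/3}\nu^{-1/3}$. Then
$$
v_\alpha(t,y)=P_{\alpha,\nu}v_{\alpha,0}(y)+\int_0^\infty G_{\alpha,\nu}(t,x,y)\,v_{\alpha,0}(x)\,dx,
$$
where, for all $t>0$,
\begin{align*}
\|v_\alpha(t)-P_{\alpha,\nu}v_{\alpha,0}\|_{L^2}&\lesssim\eta\,e^{-\nu\alpha^2t}\|v_{\alpha,0}\|_{L^2},\\
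|G_{\alpha,\nu}(t,x,y)|&\lesssim\eta\,\Bigl(\frac{\langle\alpha t\rangle}{\nu t}\Bigr)^{1/2}e^{-\nu\alpha^2t}.
\end{align*}
\end{itemize}
\end{theorem}

In \cite{BG} the Green function is claimed to be $O(\eta e^{-\theta\langle t\rangle})$, and neither $U''(0)\ne0$ nor (H2) is assumed. That statement cannot be proved, for three reasons.

\begin{proposition}\label{false}
a) For any profile satisfying (H1), any $\alpha\ne0$ and any $\nu>0$, the kernel $G_{\alpha,\nu}$ is unbounded as $t\to0$. As $t\to\infty$ it is not $O(e^{-\theta t})$ for any $\theta>\nu\alpha^2$.

b) If $U''(0)=0$, as for $U=\tanh y$, then for every $C>0$ there is an unstable eigenvalue at $\alpha=C\nu^{1/6}$ when $\nu$ is small.

c) There is a profile satisfying the assumptions of \cite{BG}, with $U''<0$, which for all large $n$ has an unstable eigenvalue at $\alpha=1/n$, $\nu=Cn^2e^{-n^3}$.
\end{proposition}

\Remarks
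Items i) and ii) are the assertions of \cite{BG} on the eigenvalue and the projection. Items iii) and iv) replace the bound on $G_{\alpha,\nu}$. On $I_\nu$, our $\theta$ and $\eta$ have the orders given in \cite{BG}. Outside $I_\nu$ the values claimed there are $\nu^{1/2}$ and $\nu^{-1/4}$: our $\theta$ is smaller far below $I_\nu$, and our $\eta$ is larger above $I_\nu$. We do not claim that (H2) is the weakest possible condition. Point a) comes from the continuous spectrum, which is classical (see \cite{LP}).

\medskip

The proof combines two known changes of unknown. The first is Ukai's \cite{Ukai} for the Stokes system, and gives a scalar equation of second order. The second is the good unknown of Prandtl's equation \cite{AWXY,MW}, and removes the term $U''\psi$. What is left is an Airy operator, a small perturbation and a term of rank one. A Neumann series then gives both the dispersion relation and the resolvent. We need no slow or fast solutions, no Langer transformation, no analyticity and no computer.

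Section 2 contains the changes of unknown and section 3 the estimates on the Airy operator. Items i) to iii) are proved in section 4 and item iv) in section 5. The Appendix treats the Airy and Tietjens functions, and proves Proposition \ref{false}, which is not used elsewhere.

\subsubsection*{Notations}

By scaling and complex conjugation we assume $U'(0)=U_+=1$ and $\alpha>0$. We write $\lambda=-i\alpha c-\nu\alpha^2$ and set
$$
\sigma=-U''(0),\qquad \delta=(\nu/\alpha)^{1/3},\qquad \eps=-i\delta^3,\qquad h=\alpha/\delta,
$$
$$
\rho=|c|+\delta,\qquad \ell=(\delta^3/\rho)^{1/2},\qquad \Lambda=1+|\log\rho| .
$$
Both $\alpha$ and $\delta$ are small. Constants in $\lesssim$ and $O(\cdot)$ depend only on $U$ and $r$, and $f\approx g$ means $f\lesssim g\lesssim f$. We write $\langle t\rangle=1+|t|$. The pairing $\langle f,g\rangle=\int_0^\infty fg$ is bilinear, $\delta_0$ is the Dirac mass at $0$, and $\|\cdot\|$ is the $L^2$ norm. Finally
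$$
|f|_b=\|e^{-by/2}f\|,\qquad \|f\|_X=\|e^{\beta y/2}f\|_{H^1},
$$
and $X'$ is the dual of $X$.

\section{Orr Sommerfeld equations}

\subsection{A second order form}

Write $v_\alpha=(\psi',-i\alpha\psi)$ with $\psi(0)=0$, and let $u=\psi'+\alpha\psi$. The map $v_\alpha\mapsto u$ is unitary onto $L^2(\rit_+)$, the no slip condition is $u(0)=0$, and the vorticity is $\omega=u'-\alpha u$. We have $\psi(y)=\int_0^ye^{-\alpha(y-x)}u\,dx$. Let
\beq\label{defL}
q(y)=2\int_y^\infty e^{\alpha(y-x)}U'\psi\,dx,\qquad Nu=-U'\psi+\alpha q,\qquad {\cal L}=-\eps\partial_y^2+U+N .
\eeq
Since $q'-\alpha q=-2U'\psi$,
\beq\label{OS}
(\partial_y-\alpha)({\cal L}-c)u=(U-c-\eps\partial_y^2)\omega-U''\psi .
\eeq
The right hand side is the Orr Sommerfeld operator, and $\partial_y-\alpha$ is injective on $L^2$. Hence $L_{NS,\alpha}$ is unitarily equivalent to $i\alpha{\cal L}+\nu\alpha^2$, with domain $H^2\cap H^1_0$.

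Young's inequality gives
\beq\label{N}
\|q\|_X+\|Nu\|_X\lesssim|u|_\beta .
\eeq
Thus $U-1+N$ is bounded and relatively compact, and ${\cal L}-c$ is Fredholm of index $0$ for $c\notin1-i\rit_+$. Moreover $R(c)=({\cal L}-c)^{-1}$ has norm at most $1$ when $\Im c\ge-1$ and $|c|\ge C_0$, for a large constant $C_0$. Two regions remain, in which $\kappa>0$ is a small constant:
\begin{itemize}
\item Region I: $|c|\le C_0$, $|c-1|\ge r$ and $\Im c\ge-\kappa\delta$.
\item Region II: $|c-1|\le r$ and $\Im c>0$. We consider it only under (H2).
\end{itemize}
In region I we also allow complex $\alpha$ with $|\arg\alpha|\le\kappa$, in order to use Cauchy's estimates. In inequalities and in $\rho$, $\ell$, the letters $\alpha,\delta,h$ then stand for their moduli.

\subsection{The good unknown}

In region I, define $y_*$ by $U(y_*)=1-r/2$, take a smooth compactly supported $\chi_0$ equal to $1$ on $[0,y_*]$, and let $b=0$, $\beta'=\beta$. In region II, let $e^{-\beta y_*}=\delta^3$, $\chi_0=1$ and $b=\beta$. Set
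$$
k=-\chi_0\frac{U''}{U'},\qquad l=-(1-\chi_0)\frac{U''}{U-c},\qquad \phi=\omega+ku+l\psi .
$$
Then $U''+kU'+l(U-c)=0$, and $k',k'',l,l',l''$ are $O(e^{-\beta'y})$. Let $f=({\cal L}-c)u$. Adding $kf$ to (\ref{OS}), we obtain
$$
f'+(k-\alpha)f=(U-c-\eps\partial_y^2)\phi+\alpha kq+\eps{\cal E}\phi,\qquad {\cal E}\phi=2k'u'+k''u+(l\psi)'' .
$$
At the wall, $f(0)=\alpha q(0)-\eps[\phi'(0)-(\sigma-\alpha)\phi(0)]$. These two identities combine into
\beq\label{good}
(A+B)\phi={\cal F}f-\alpha q(0)(\delta_0+S_0),
\eeq
where, for test functions $T$ which need not vanish at $0$,
$$
\langle A\phi,T\rangle=\int_0^\infty\bigl[(U-c)\phi T+\eps\phi'T'\bigr]+\eps(\sigma-\alpha)\phi(0)T(0),
$$
$$
\langle{\cal F}f,T\rangle=\int_0^\infty f\,[-T'+(k-\alpha)T],
$$
and where
$$
S_0=k(1-U^2),\qquad B=\alpha B_1+\eps{\cal E},\qquad B_1\phi=kq-q(0)S_0 .
$$
By density (\ref{good}) holds for all $u\in H^2_{loc}$ with $u(0)=0$ and $|u|_\beta<\infty$. Note that ${\cal F}$ is injective and that $B_1\phi$ vanishes at $0$.

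We regard $\psi,u,q$ as functions of $\phi$, through the Cauchy problem
$$
\psi'=u-\alpha\psi,\qquad u'=(\alpha-k)u-l\psi+\phi,\qquad \psi(0)=u(0)=0 .
$$
Its matrix converges exponentially fast to a triangular matrix, whose eigenvalues have real parts at most $\alpha$. By Gronwall's lemma, its propagator $\Phi(y,x)$ and $\partial_x\Phi(y,x)$ are $O(e^{\beta'(y-x)/4})$ for $y\ge x$. Young's inequality, applied to the transposed map for the first bound, gives
\beq\label{rec}
|\psi|_\beta+|u|_\beta+\|q\|_X+\|B_1\phi\|_X\lesssim\|\phi\|_{X'},\qquad |\langle{\cal E}\phi,T\rangle|\lesssim|\phi|_{\beta'}|T|_{\beta'} .
\eeq
Moreover $q(0)=\langle\phi,m\rangle$, where
$$
m(x)=2\int_x^\infty e^{-\alpha y}U'(y)\Phi_{12}(y,x)\,dy,\qquad |m|+|m'|\lesssim e^{-\beta x}.
$$
Near $(\alpha,c)=(0,0)$, both $m\in X$ and $B_1:X'\to X$ are holomorphic in $(\alpha,c)$, and they are real for real parameters. At $(0,0)$, the source $\phi=\delta_0$ gives $\psi=U$ and $q=1-U^2$. Therefore, in region I, with real constants $a_1,a_2$,
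\beq\label{m0}
m(0)=1+a_1\alpha+a_2c+O(\alpha^2+|c|^2),\qquad \|B_1\delta_0\|_X\lesssim\alpha+|c| .
\eeq

\section{Study of the Airy operator}

\subsection{Inversion of $A$ and of $A+B$}

If $\Re c<U(y_*)$, we define the critical point $y_c$ by $U(y_c)=\max(\Re c,0)$, and the width of the critical layer by $d=|\delta|e^{by_c/3}\le1$. Otherwise we set $d=1$. Let $\mu(y)=de^{-by}$ and, for $\phi\in H^1$,
$$
\|\phi\|_V^2=\int_0^\infty|\eps||\phi'|^2+\mu|\phi|^2,\qquad \|\phi\|_Y=\|\phi\|_V+\|\phi\|_{X'} .
$$
We have $|\phi|_b\le\delta^{-1/2}\|\phi\|_V$ and $|\phi(0)|\lesssim\delta^{-1}\|\phi\|_V$.

\begin{lemma}\label{airy}
In regions I and II, $A:H^1\to(H^1)'$ is invertible, and
$$
\|A^{-1}F\|_Y\lesssim\|F\|_{V'},\qquad \|A^{-1}S\|_Y\lesssim\Lambda\|S\|_X .
$$
The factor $\Lambda$ may be omitted if $S(0)=0$. The same holds for $A+B$.
\end{lemma}

\Remarks
The multiplier in step 1 is standard in enhanced dissipation (see \cite{CLWZ}). The second bound is a limiting absorption principle, in the spirit of \cite{Jia}. A complex shift of $c$, as in step 2, is also used in \cite{CWZ}.

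\begin{proof}
In steps 1 and 2 we take $\alpha$ real and $\Im c\ge0$, and we omit the boundary term of $A$.

\smallskip
{\it Step 1: energy estimate.} Let $F=A\phi$ and $Q=\|F\|_{V'}\|\phi\|_V$. The imaginary part of $\langle F,\bar\phi\rangle$ gives $\delta^3\|\phi'\|^2\le Q$. If $\chi$ is real, $|\chi|\le1$ and $\delta^3\chi'^2\lesssim\mu$, the real part of $\langle F,\chi\bar\phi\rangle$ gives
$$
\int\chi\,(U-\Re c)|\phi|^2\lesssim Q+Q^{1/2}\|\phi\|_V .
$$
Suppose that $\Re c<U(y_*)$. With $E=e^{-b\min(y,y_c)}$ we have
\beq\label{low}
|U-\Re c|\gtrsim E\min(1,|y-y_c|).
\eeq
We take for $\chi$ the function $(y-y_c)/d$, truncated at $\pm1$. Then $\chi(U-\Re c)$ is nonnegative, and is $\gtrsim\mu$ for $|y-y_c|\ge d$. Poincar\'e's inequality on $|y-y_c|\le2d$, where $\mu d^2\approx\delta^3$, controls the rest of $\int\mu|\phi|^2$.

Suppose that $\Re c\ge U(y_*)$. In region I, $\langle F,\bar\phi\rangle=(s-c)\|\phi\|^2+\eps\|\phi'\|^2$ for some $s\in[0,1]$, and $|s-c|\gtrsim1$. Thus $\|\phi\|^2\lesssim Q$. In region II we take $\chi=-\min(1,(y_*-y)_+)$, so that $\chi(U-\Re c)\gtrsim\mu$ for $y\le y_*-1$. For larger $y$ we use $\mu=\delta^3e^{-\beta(y-y_*)}$ and
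$$
|\phi(y)|^2\lesssim\int_{y_*-2}^{y_*-1}|\phi|^2+(y-y_*+2)\|\phi'\|^2 .
$$
In all cases $\|\phi\|_V\lesssim\|F\|_{V'}$. In region I this gives invertibility, since $A$ is its own transpose and $V=H^1$. In region II invertibility follows from Lax Milgram's lemma. When $d=1$ we have $\|S\|_{V'}\le\|S\|_X$, and step 2 is not needed.

\smallskip
{\it Step 2: sources in $X$.} Let $\|S\|_X=\|T\|_X=1$, $Z=U-c-i\mu$, $s=\min(1,|y-y_c|+d)$ and $\tilde S=e^{by/2}S$. By (\ref{low}), $|Z|\gtrsim Es$. Also $|Z'|\lesssim E$ and $\delta^3\le d^3E$. Hence
$$
\|S/Z\|_V^2\lesssim\int d\,|\tilde S'|^2+d\,s^{-2}|\tilde S|^2\lesssim1 .
$$
The operator $A-Z$ is bounded from $V$ to $V'$, and
$$
A^{-1}S=S/Z-A^{-1}(A-Z)(S/Z).
$$
Thus $A^{-1}$ is bounded from $X$ to $V$, and by transposition from $V'$ to $X'$. It remains to bound $\int ST/Z$.

The part $|y-y_c|\ge1$ is $O(1)$. On the other part we replace $ST$ by $ST(y_c)$, and $Z$ by $Z_0=Z(y_c)+U'(y_c)(y-y_c)$. Since $|Z_0|\gtrsim Es$ and $|Z-Z_0|\lesssim Es^2$, the integrand changes by $O(|y-y_c|^{-1/2})$. We are left with
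$$
\frac{ST(y_c)}{U'(y_c)}\,\log\frac{Z_0(y_c+1)}{Z_0((y_c-1)_+)} .
$$
If $y_c\ge1$ the quotient has modulus one, and this is $O(1)$. If $y_c<1$ the quotient has modulus $\approx1/\rho$, and this is $O(\Lambda|S(y_c)|)$. If moreover $S(0)=0$, then $|S(y_c)|\lesssim\rho^{1/2}$, which absorbs $\Lambda$.

\smallskip
{\it Step 3: perturbations.} In general $A=A_0+A_1$, where $A_0$ is as above. The operator $A_1$ contains the boundary term, the negative part of $\Im c$ and the change in the argument of $\eps$. Its norm from $V$ to $V'$ is $O(\kappa+\delta)$. The bounds then follow from
$$
A^{-1}=A_0^{-1}-A_0^{-1}(1+A_1A_0^{-1})^{-1}A_1A_0^{-1}.
$$
We turn to $B$. In region I, (\ref{rec}) gives $\|\eps{\cal E}\phi\|_{V'}\lesssim\delta^2\|\phi\|_V$. In region II we split the integral defining $|\phi|_{\beta'}$ at $e^{-\beta y}=\delta$, and use $|\phi(y)|^2\lesssim\langle y\rangle\delta^{-3}\|\phi\|_V^2$ beyond this point. This gives $|\phi|_{\beta'}=o(\delta^{-3/2})\|\phi\|_V$, hence $\|\eps{\cal E}\phi\|_{V'}=o(1)\|\phi\|_V$. As $B_1\phi$ vanishes at $0$, the operator $A^{-1}B$ has a small norm on $Y$, which is $O(\alpha+\delta^2)$ in region I. It is also continuous from the $Y$ norm to $H^1$, so a Neumann series inverts $A+B$.
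\end{proof}

\subsection{The boundary layer and the critical layer}

The term of rank one in (\ref{good}) leads us to study
$$
\phi_1=-(A+B)^{-1}\delta_0,\qquad \phi_2=(A+B)^{-1}S_0 .
$$
Let $w(z)=Ai(-e^{i\pi/6}z)$, so that $w''=-izw$, and let
$$
W(z)=\int_{-\infty}^zw,\qquad K=-i\,\frac W{w'},\qquad \Sigma=\{\Im z\ge-\kappa\langle z\rangle\}.
$$
The Tietjens function is $1-1/(zK)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{K}
a) If $\kappa$ is small, then on $\Sigma$ we have $\Re(w'/w)\approx|w'/w|\approx\langle z\rangle^{1/2}$ and $|K|\approx\langle z\rangle^{-1}$. For large $z$,
\beq\label{Kinf}
zK(z)=1+e^{i\pi/4}z^{-3/2}+O(z^{-3}).
\eeq
b) There is $h_0>0$ such that, in $\Im z\ge0$, the function $1-hK$ has no zero if $0\le h<h_0$, and exactly one zero $z(h)$ if $h\ge h_0$. This zero is simple. It is real only for $h=h_0$, and $\Im z'(h_0)>0$.
\end{lemma}

\begin{lemma}\label{wall}
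In regions I and II, $\|\phi_1\|_{X'}+\|A^{-1}\delta_0\|_{X'}\lesssim1/\rho$. In region I,
$$
\langle\phi_1,m\rangle=\frac{m(0)}\delta K\Bigl(\frac c\delta\Bigr)+O\Bigl(\frac{\ell+\alpha^2}\rho+\alpha\Bigr).
$$
\end{lemma}

\begin{proof}
Let $g(y)=-i\delta^{-2}w((c-y)/\delta)/w'(c/\delta)$. Then
$$
\eps g''=(y-c)g,\qquad \eps g'(0)=1,\qquad \int_0^\infty g=\delta^{-1}K(c/\delta).
$$
The mean of $\langle(c-x)/\delta\rangle^{1/2}$ over $0\le x\le y$ is $\gtrsim\langle c/\delta\rangle^{1/2}$. Integrating $w'/w$, we thus get from Lemma \ref{K}
\beq\label{g}
|g(y)|\lesssim(\rho\ell)^{-1}e^{-y/C\ell}.
\eeq
Now $Ag=(U-y)g-(1+O(\ell))\delta_0$, so that
$$
(1+O(\ell))\phi_1=g-(A+B)^{-1}\bigl[(U-y)g+\eps{\cal E}g+\alpha B_1g\bigr].
$$
Note that $\delta^{3/2}\lesssim\ell\le\delta$. By (\ref{g}) and (\ref{rec}),
$$
\|g\|_{X'}+\|B_1g\|_X\lesssim1/\rho,\qquad \|(U-y)g\|_{V'}\lesssim\delta^{-1/2}\ell^{3/2}/\rho\le\ell/\rho,
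$$
and $\|\eps{\cal E}g\|_{V'}\lesssim\delta^{3/2}\|g\|\lesssim1/\rho$. Lemma \ref{airy} gives the first claim, the case $B=0$ included.

In region I we have the better bound $\|\eps{\cal E}g\|_{V'}\lesssim\delta^{5/2}\|g\|\lesssim\ell/\rho$. Moreover $g-(\int g)\delta_0$ is $O(\ell^{1/2}/\rho)$ in $X'$, so (\ref{m0}) gives $\|B_1g\|_X\lesssim(\ell^{1/2}+\alpha+|c|)/\rho$. Finally $\langle g,m\rangle=m(0)\int g+O(\ell/\rho)$. We conclude using $\alpha\ell^{1/2}\le\ell+\alpha^2$.
\end{proof}

\begin{lemma}\label{crit}
There is a real constant $a_0$ such that, in region I, for $h$ large and $|c-\alpha|\le\alpha/2$,
$$
\langle\phi_2,m\rangle=-\sigma(\log c-i\pi)-a_0+O(\alpha|\log\alpha|+h^{-3}).
$$
\end{lemma}

\begin{proof}
Here $\rho\approx\alpha$. By Lemma \ref{airy}, up to an error $O(\alpha\Lambda)$, we may replace $\phi_2$ by $A^{-1}S_0$, and $m$ by its value $m_0$ at $\alpha=c=0$. We use Scorer's function
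$$
J(x)=\frac i\delta\int_0^\infty e^{-ixt/\delta-t^3/3}\,dt,\qquad xJ-\eps J''=1 .
$$
By Watson's lemma, for $-x/\delta\in\Sigma$ we have $|J^{(j)}|\lesssim(|x|+\delta)^{-1-j}$, and $J$ has a primitive $J_1$ equal to $\log x+O(\delta^3/|x|^3)$ for large $x/\delta$. The logarithm is continued through the lower half plane.

Let $\phi_0=S_0J(U-c)$, which has compact support. Then
$$
A\phi_0-S_0=\eps\bigl[(1-U'^2)S_0J''-(2S_0'U'+S_0U'')J'-S_0''J\bigr]+O(\delta^3\rho^{-2})\,\delta_0 .
$$
Since $|1-U'^2|\lesssim|U-c|+|c|$, the first term is $O(\delta^2\rho(|U-c|+\delta)^{-2})$, hence $O(\rho)$ in $V'$. By Lemmas \ref{airy} and \ref{wall}, $\|A^{-1}S_0-\phi_0\|_{X'}\lesssim\rho+h^{-3}$.

Define $n$ by $n(U)=m_0S_0/U'$. This function is real and $C^1$, it vanishes near $1$, and $n(0)=\sigma$. We have
$$
\langle\phi_0,m_0\rangle=\int_0^1n(s)J(s-c)\,ds=-\sigma J_1(-c)-\int_0^1n'(s)J_1(s-c)\,ds .
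$$
Splitting at $s=2\rho$, we see that $\int_0^1|J_1(s-c)-\log s|\,ds\lesssim\rho\Lambda$. The lemma follows, with $a_0=\int_0^1n'(s)\log s\,ds$.
\end{proof}

\section{Discussion of the dispersion relation}

\subsection{The dispersion relation}

We define
$$
D(c)=1-\alpha\langle\phi_1-\phi_2,m\rangle,\qquad M(c)=1+\frac\alpha{\rho|D(c)|}.
$$
As $\Lambda\lesssim1/\rho$, we have $\|\phi_1-\phi_2\|_{X'}\lesssim1/\rho$. In particular $D=1+O(\alpha)$ in region II. In region I, $D$ is holomorphic in $(\alpha,c)$.

\begin{proposition}\label{res}
Let $\alpha$ be real. In regions I and II, the spectrum of ${\cal L}$ is the set of zeros of $D$, and a simple zero is an algebraically simple eigenvalue. Moreover
\beq\label{R1}
|R(c)f|_\beta\lesssim M(c)\bigl(\delta^{-1/2}\|f\|_X+|f(0)|/\rho\bigr),
\eeq
and, in region I,
\beq\label{R2}
|R(c)f|_\beta\lesssim M(c)\,\delta^{-3/2}\|f\| .
\eeq
\end{proposition}

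\begin{proof}
Let $({\cal L}-c)u=f$ and $\phi_f=(A+B)^{-1}{\cal F}f$. By (\ref{good}),
\beq\label{rank}
\phi=\phi_f+\alpha q(0)(\phi_1-\phi_2),\qquad D\,q(0)=\langle\phi_f,m\rangle .
\eeq
If $D\ne0$, then ${\cal L}-c$ is injective, hence invertible, and $|u|_\beta\lesssim M\|\phi_f\|_{X'}$. Since ${\cal F}f=f'+(k-\alpha)f+f(0)\delta_0$, Lemmas \ref{airy} and \ref{wall} give (\ref{R1}). In region I we have $\|{\cal F}f\|_{V'}\lesssim\delta^{-3/2}\|f\|$, which gives (\ref{R2}).

If $D=0$, we are in region I. Then $\phi=\phi_1-\phi_2$ has $\alpha q(0)=1$, and (\ref{good}) shows that $({\cal L}-c)u=0$. For large $y$ we have $u'-\alpha u=\phi-l\psi\in H^1$, so
$$
(U-c-\eps\alpha^2)u=\eps(u''-\alpha^2u)-Nu\in L^2 .
$$
Thus $u\in H^2$ is an eigenvector. By (\ref{rank}) it spans the kernel. If the zero is simple, (\ref{R2}) shows that the pole of $R$ is simple, so there is no Jordan block.
\end{proof}

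We now expand $D$. Lemma \ref{wall}, (\ref{m0}) and $\|\phi_2\|_{X'}\lesssim\Lambda\lesssim\rho^{-1/2}$ give, in the whole of region I,
\beq\label{D1}
D=1-hK(c/\delta)+O\bigl(\alpha^{1/2}(1+\alpha/\rho)\bigr).
\eeq
The leading term is the classical triple deck relation \cite{Smith}. Next let $h$ be large, $|c-\alpha|\le\alpha/2$ and $\zeta=\alpha|\log\alpha|+h^{-3/2}$. Then $\ell\lesssim\zeta^2$. Using also Lemma \ref{crit} and (\ref{Kinf}), we get
$$
cD=c-\alpha-\alpha\bigl[a_1\alpha+(a_0+a_2)c+e^{i\pi/4}(\delta/c)^{3/2}+\sigma c(\log c-i\pi)\bigr]+O(\alpha\zeta^2).
$$
The bracket is $O(\zeta)$ and its derivative in $c$ is $O(\zeta/\alpha)$. Evaluating it at $c=\alpha$, we obtain
\beq\label{D2}
cD=c-c_0+O\bigl(\zeta|c-c_0|+\alpha\zeta^2\bigr),
\eeq
where, with a real constant $a$,
\beq\label{c0}
c_0=\alpha+e^{i\pi/4}\frac{\nu^{1/2}}\alpha+\alpha^2(\sigma\log\alpha-i\pi\sigma+a).
\eeq

\subsection{Description of the eigenvalues}

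\begin{proposition}\label{zeros}
Let $\alpha$ be real, and let $\Omega$ be the part of region I where $\Im c\ge-\kappa_1\delta$. If the constant $\kappa_1>0$ is small, one of the following holds.
\begin{itemize}
\item[(A)] $D$ does not vanish on $\Omega$, and there
\beq\label{M}
M(c)(1+\alpha/\rho)\lesssim1+h .
\eeq
\item[(B)] Region I contains a closed disc ${\mathbb D}$ of radius $\approx\delta$, whose centre $c_*$ is a simple zero of $D$ and its only zero in $\Omega\cup{\mathbb D}$. The bound (\ref{M}) holds on $\partial{\mathbb D}$ and on $\Omega\setminus{\mathbb D}$.
\end{itemize}
There is $h_1<h_0$ such that (A) holds for $h<h_1$, and (B) for $h\ge h_1$, $\alpha\lesssim\nu^{1/6}$. In case (B), $c_*/\delta\to z(h)$ as $\alpha\to0$, uniformly for bounded $h$, and $c_*=c_0+O(\alpha\zeta^2)$ for large $h$.
\end{proposition}

\begin{proof}
Let first $h\ge h_2$, a large constant. Since $1/K=z+O(1)$ on $\Sigma$, (\ref{D1}) gives $|D|\gtrsim1+\alpha/\rho$ for $|c-\alpha|\ge\alpha/2$, and (\ref{M}) follows there. For $|c-\alpha|\le\alpha/2$, (\ref{M}) holds as soon as $|cD|\gtrsim\delta$. We have
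$$
\Im c_0=\delta(2h)^{-1/2}-\pi\sigma\alpha^2,\qquad \alpha\zeta^2\lesssim\alpha^3\log^2\alpha+\delta h^{-2}.
$$
Thus $\alpha\zeta^2$ is an arbitrarily small fraction of $\delta+|\Im c_0|$.

If $\Im c_0<-\kappa\delta/2$, then (\ref{D2}) gives $|cD|\gtrsim\delta$ for $\Im c\ge-\kappa\delta/4$, which is (A). Otherwise, and in particular when $\alpha\lesssim\nu^{1/6}$, we apply Rouch\'e's theorem to (\ref{D2}) on $|c-c_0|=\kappa\delta/4$. We get one simple zero $c_*=c_0+O(\alpha\zeta^2)$, and (B) holds with radius $\kappa\delta/8$.

Let now $h\le h_2$. The zeros of $1-hK$ stay in a compact set. By Lemma \ref{K}, $z(h)$ extends to some interval $[h_1,h_0)$, on which $\Im z(h)<0$. By compactness we can choose $\kappa_2\le\kappa$ and $h_1$ so that, for $h_1\le h\le h_2$, it is the only zero in $\Im z\ge-\kappa_2$ and satisfies $\Im z(h)\ge-\kappa_2/2$. For $h\le h_1$ there is no zero in $\Im z\ge-\kappa_1$ if $\kappa_1$ is small. Away from its zeros, $|1-hK|$ is bounded from below. We conclude by (\ref{D1}) and Rouch\'e's theorem, which also give $c_*/\delta\to z(h)$ on any bounded range of $h$.
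\end{proof}

\subsection{Marginally stable modes: proof of i), ii) and iii)}

Since $h=\alpha^{4/3}\nu^{-1/3}$, we set
$$
C_-^{def}=h_1^{3/4},\quad C_-=h_0^{3/4},\quad C_+=(\sqrt2\pi\sigma)^{-1/3},\quad C_+^{def}=2^{1/3}C_+,
$$
and $\lambda=-i\alpha c_*-\nu\alpha^2$. Item i) follows from Propositions \ref{res} and \ref{zeros}. As $\alpha\delta=(\nu h)^{1/2}$, we have for bounded $h$
\beq\label{lower}
\nu^{-1/2}\Re\lambda\to h^{1/2}\Im z(h),
\eeq
and for large $h$, by (\ref{c0}),
\beq\label{upper}
\nu^{-1/2}\Re\lambda=\frac1{\sqrt2}-\frac{\alpha^3}{\nu^{1/2}}\bigl(\pi\sigma+O(\alpha\log^2\alpha)\bigr)+O(h^{-3/2}).
\eeq
Thus $\Re\lambda$ is negative at both ends of $I_\nu$ and positive at $h=h_2$. It can vanish only where $\alpha\sim C_-\nu^{1/4}$ or $\alpha\sim C_+\nu^{1/6}$. Let us check that it vanishes once in each place.

By (\ref{D1}), $c_*/\delta$ is holomorphic and converges to $z(h)$ in a complex neighbourhood of $h_0$. So (\ref{lower}) holds in $C^1$ near $h_0$, where the limit has a positive derivative.

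Near $C_+\nu^{1/6}$ we have $\delta\approx\alpha^{5/3}$ and $\zeta\approx\alpha|\log\alpha|$. The application of Rouch\'e's theorem to (\ref{D2}) remains valid for $|\Im\alpha|\le\kappa\delta/4$, and gives $c_*-c_0=O(\alpha^3\log^2\alpha)$. By Cauchy's estimate, $\partial_\alpha(c_*-c_0)=O(\alpha^{4/3}\log^2\alpha)$ for real $\alpha$. On the other hand $\partial_\alpha\Im c_0\le-2\pi\sigma\alpha$. Hence $\Re\lambda/\alpha=\Im c_*-\nu\alpha$ is strictly decreasing there.

Comparing (\ref{lower}) and (\ref{upper}), we see that $h^{1/2}\Im z(h)\to1/\sqrt2$ as $h\to\infty$. On $I_\nu$ the main term of (\ref{upper}) has modulus at most $1/\sqrt2$. Therefore
$$
\nu^{-1/2}\sup_{I_\nu}|\Re\lambda|\to C_1=\sup_{h\ge h_1}h^{1/2}|\Im z(h)|\in[1/\sqrt2,\infty),
$$
which proves ii).

If $\alpha>\alpha_+^{def}$ and (B) holds, then $\Im c_*<0$ and $\Re\lambda\le-\nu^{1/2}/2$, by (\ref{c0}) and (\ref{upper}). As $\alpha\delta=\nu^{1/3}\alpha^{2/3}$, item iii) follows from Proposition \ref{zeros}.

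\section{Green function: proof of iv)}

Let $\Pi$ be the spectral projection of ${\cal L}$ at $c_*$ in case (B), and $\Pi=0$ in case (A). Let $\tau=\alpha t$ and $\|u_0\|=1$, and note that $\eta=(1+h)/\delta$. The function $R(c)(1-\Pi)u_0$ is holomorphic in $\Im c>0$. We claim that
\beq\label{H2}
\sup_{s>0}\int_{\Im c=s}|R(c)(1-\Pi)u_0|_\beta^2\,dc\lesssim\eta^2 .
\eeq
We compare ${\cal L}$ with ${\cal L}_1=-\eps\partial_y^2+U-i\delta e^{-\beta y}$. Let $u_1=({\cal L}_1-c)^{-1}u_0$. The energy identity for $e^{-i\tau{\cal L}_1}$ and Plancherel's theorem give
$$
\int_{\Im c=s}\bigl(\delta|u_1|_\beta^2+\delta^3\|u_1'\|^2\bigr)\,dc\le\pi .
$$
We have $R(c)u_0=u_1-R(c)f$, with $f=(i\delta e^{-\beta y}+N)u_1$. By (\ref{N}), $\|f\|_X\lesssim|u_1|_\beta+\delta\|u_1'\|$ and $|f(0)|\lesssim\alpha|u_1|_\beta$. The bound (\ref{M}) also holds in region II, and $\|R(c)\|\le1$ for $|c|\ge C_0$. So (\ref{R1}) gives, for $\Im c>0$ and $c\notin{\mathbb D}$,
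$$
|R(c)u_0|_\beta\lesssim(1+h)\,\delta^{-1/2}\bigl(|u_1|_\beta+\delta\|u_1'\|\bigr).
$$
The square of the right hand side has integral $O(\eta^2)$. This proves (\ref{H2}) in case (A).

In case (B), (\ref{R2}) gives $|R(c)u_0|_\beta\lesssim\eta\delta^{-1/2}$ on $\partial{\mathbb D}$. Hence $|\Pi u_0|_\beta\lesssim\eta\delta^{1/2}$ by Cauchy's formula. Now
$$
R(c)(1-\Pi)=R(c)-\Pi/(c_*-c).
$$
Outside ${\mathbb D}$ the last term contributes $O(\eta^2)$ to (\ref{H2}). Inside ${\mathbb D}$ the integrand is $O(\eta^2/\delta)$, by the maximum principle. This proves (\ref{H2}).

The eigenvector $e=\Pi u_0$ satisfies $\Re(({\cal L}-c_*)e\,|\,e)=0$. By (\ref{N}) this gives $(1-\Re c_*)\|e\|^2\lesssim|e|_\beta^2$, so that $\|\Pi\|\lesssim\eta$.

Let $u(\tau)=e^{-i\tau{\cal L}}(1-\Pi)u_0$. By (\ref{H2}) and the Paley Wiener theorem, $\int_0^\infty|u|_\beta^2\,d\tau\lesssim\eta^2$. Moreover
$$
\frac d{d\tau}\|u\|^2\le2|(Nu\,|\,u)|\lesssim|u|_\beta^2 .
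$$
Hence $\|u(\tau)\|\lesssim\eta$ for all $\tau\ge0$. If $\alpha>\alpha_+^{def}$ and (B) holds, then $\Im c_*<0$, and $e^{-i\tau c_*}\Pi u_0$ obeys the same bound. Since $e^{-tL_{NS,\alpha}}$ corresponds to $e^{-\nu\alpha^2t}e^{-i\tau{\cal L}}$, the $L^2$ estimate follows.

Finally $-i{\cal L}$ is a bounded perturbation of $\delta^3\partial_y^2$. By Duhamel's formula, for $s\le1$, the operator $e^{-is{\cal L}}$ and its adjoint map $L^2$ to $L^\infty$ with norm $O((\delta^3s)^{-1/4})$. We split off a time $s=\min(\tau,1)/3$ at both ends of $[0,\tau]$. As $u\mapsto v_\alpha$ is bounded on $L^\infty$, the remainder maps $L^1$ to $L^\infty$ with norm $O(\eta(\delta^3s)^{-1/2}e^{-\nu\alpha^2t})$. This is the bound on $G_{\alpha,\nu}$, and Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{Airy and Tietjens functions: proof of Lemma \ref{K}}

We use the following classical facts (\cite[chapter 9]{DLMF}, \cite[\S7.3]{Watson}). The function $Ai$ is entire of order $3/2$, its zeros are negative, $Ai(0)>0>Ai'(0)$, $\int_0^\infty Ai=1/3$ and $\int_\rit Ai=1$. For $j=0,1$ and $|\arg x|<2\pi/3$, with $\xi=\frac23x^{3/2}$ and $\gamma=(2j-1)/6$,
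\beq\label{Ai}
Ai^{(j)}(x)=\frac{(-1)^jx^{3\gamma/2}e^{-\xi}}{2\sqrt\pi}\int_0^\infty\frac{e^{-t}t^\gamma}{\Gamma(1+\gamma)}\Bigl(1+\frac t{2\xi}\Bigr)^\gamma dt .
\eeq
The resulting asymptotic series hold for $|\arg x|<\pi$. The connection formula reads $w(s)=e^{i\pi/3}Ai(is)+e^{-i\pi/3}Ai(e^{-i\pi/6}s)$.

For large $z\in\Sigma$ we thus have $w'/w=(-iz)^{1/2}(1+O(z^{-3/2}))$. Integrating by parts, $W=iw'/z+iw/z^2+O(w'/z^4)$, which gives (\ref{Kinf}). For $\Im z\ge0$,
\beq\label{pos}
\Re(w'\bar w)(z)=\int_{-\infty}^0\bigl(|w'|^2+\Im z\,|w|^2\bigr)(z+s)\,ds>0 .
\eeq
By compactness, a) will follow once we know that $K\ne0$ for $\Im z\ge0$. We look for the real $s$ such that $K(s)\in[0,\infty)$.

\smallskip
{\it There is none with $s\le0$.} Let $\vartheta=\arg w$. Then $|w|^2\vartheta'=\int_{-\infty}^s|x||w|^2dx>0$. The zeros $z_j$ of $w$ lie on $e^{-i\pi/6}\rit_+$, so Hadamard's factorization gives $\vartheta''=-\Im\sum(z_j-s)^{-2}<0$. By (\ref{pos}), $|w|/\vartheta'$ is therefore increasing. Taking $\vartheta$ as the variable of integration, we get
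$$
\Im(w\bar W)(s)=|w(s)|\int_{-\infty}^s|w(x)|\sin\bigl(\vartheta(s)-\vartheta(x)\bigr)dx>0 .
$$
But $K(s)\ge0$ would give $\Im(w\bar W)=-K\,\Re(w'\bar w)\le0$.

\smallskip
{\it There is at most one with $0\le s\le3$.} Let $x=s^3\le27$. We have $w=Ai(0)f_0+|Ai'(0)|e^{i\pi/6}sf_1$, with
$$
f_0=1-\frac{ix}6-\frac{x^2}{180}+\frac{ix^3}{12960}+\cdots,\qquad f_1=1-\frac{ix}{12}-\frac{x^2}{504}+\frac{ix^3}{45360}+\cdots .
$$
The real and imaginary parts are alternating series with decreasing tails. Hence $\Im f_1\le0$ and
$$
2\Re(e^{i\pi/3}f_0)\ge1-\frac{x^2}{180}+\sqrt3\Bigl(\frac x6-\frac{x^3}{12960}\Bigr)\ge1 .
$$
So $w(s)$ lies in the half plane $\Re(e^{i\pi/3}\,\cdot)>0$. This half plane also contains $W(0)=e^{-i\pi/6}/3$ and $-iw'(0)$. It therefore contains $W(s)$ and
$$
sW-iw'=-iw'(0)+\int_0^sW .
$$
In particular $K\ne0$. If $K(s)>0$, the quotient $(sW-iw')/W=s-1/K$ is real, hence positive. As $K'=i(sK-1)w/w'$, (\ref{pos}) gives $\Im K'(s)>0$. Now
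$$
\arg K=-\pi/2+\arg(W/w)+\arg(w/w')
$$
is continuous with values in $(-2\pi,\pi)$, and has a positive derivative at each of its zeros. So it vanishes at most once.

\smallskip
{\it There is none with $s\ge3$.} Let $I(s)=\int_0^\infty e^{-st+it^3/3}dt$. Then $I''+isI=i$, so $w'I-wI'+iW$ is constant. Letting $s\to\infty$ along $e^{-i\pi/6}\rit_+$, where $W\to e^{-i\pi/6}$, we find
$$
K=I-(w/w')I'-ie^{-i\pi/6}/w' .
$$
In the variable $t^3/3$, both $\Im I$ and $-\Im I'$ are integrals of the sine against a decreasing function, so they are positive. From $\cos(t^3/3)\ge1-t^6/18$ we get $-\Re I'\ge s^{-2}(1-280s^{-6})>0$.

Let $p=\sqrt2s^{3/2}/3\ge\sqrt6$. At $x=is$ and at $x=e^{-i\pi/6}s$ we have $|\xi|\ge2\sqrt3$ and $|1+t/2\xi|\ge2^{-1/2}$. By the mean value theorem, the integral in (\ref{Ai}) differs from $1$ by at most $7\cdot2^{5/12}/(72|\xi|)<0.04$. Since $e^{-2p}<0.008$, the connection formula gives
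$$
w=\frac{e^{(1-i)p+5i\pi/24}}{2\sqrt\pi\,s^{1/4}}(1+r_0),\qquad w'=\frac{s^{1/4}e^{(1-i)p-i\pi/24}}{2\sqrt\pi}(1+r_1),\qquad |r_j|\le0.05 .
$$
Hence the real and imaginary parts of $w/w'$ exceed $0.6s^{-1/2}$, and
$$
s^{5/2}\,\Im K\ge0.6(1-280s^{-6})-12p^{3/2}e^{-p}\bigl[\cos\bigl(p-\pi/8-\arg(1+r_1)\bigr)\bigr]_+ .
$$
For $\sqrt6\le p\le5$ the cosine is negative. For $p\ge5$ it is at most $p-5$. The first term then exceeds $0.58$, while the second is at most
$$
12\cdot5^{3/2}e^{-5}(p-5)e^{-0.7(p-5)}<0.48 .
$$
Thus $\Im K>0$.

\smallskip
{\it Conclusion.} The function $K$ is holomorphic in $\Im z\ge0$ and vanishes at infinity. The number of zeros of $1-hK$ in $\Im z>0$ is the winding number of $K(\rit)$ around $1/h$. For large $h$, (\ref{Kinf}) gives a zero $h+e^{i\pi/4}h^{-1/2}+O(h^{-2})$. So $K(\rit)$ does meet $(0,\infty)$. It does so exactly once, at a point $K(z_0)=1/h_0$ where $\Im K'(z_0)>0$.

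The winding number is therefore $0$ for $h<h_0$ and $1$ for $h>h_0$. For $h=h_0$ the only zero is $z_0$, since a zero in $\Im z>0$ would persist for $h<h_0$. Moreover $z'(h_0)=-1/(h_0^2K'(z_0))$, which proves b). Finally, a zero of $K$ in $\Im z>0$ would give a second zero of $1-hK$ for large $h$. Thus $K\ne0$ for $\Im z\ge0$, a fact which goes back to Wasow \cite{Wasow}. \qed

\subsection{Counterexamples: proof of Proposition \ref{false}}

a) Take the initial stream function $\chi(\cdot-n)$, with $\chi\in C_c^\infty(\rit)$, and let $n\to\infty$ with $t$ fixed. The data converge weakly to $0$, so $P_{\alpha,\nu}v_{\alpha,0}\to0$. By Duhamel's formula and (\ref{N}), $v_\alpha(t,\cdot+n)$ converges in $L^2$ to the field with stream function $e^{-(i\alpha+\nu\alpha^2)t}e^{\nu t\partial_y^2}\chi$. Hence
$$
e^{-\nu\alpha^2t}\|e^{\nu t\partial_y^2}(\chi',\alpha\chi)\|_{L^\infty}\lesssim\|G_{\alpha,\nu}(t)\|_{L^\infty}\|(\chi',\alpha\chi)\|_{L^1}.
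$$
Letting $t\to0$ and concentrating $\chi$ gives the first claim. If $\int\chi\ne0$, the heat flow decays only like $t^{-1/2}$, which gives the second one.

\medskip
b) For $\alpha\lesssim\nu^{1/6}$ we have $\alpha^2\ll\delta$, and the proof of (\ref{upper}) does not use $\sigma>0$. With $\sigma=0$ it gives $\Re\lambda\sim(\nu/2)^{1/2}$ at $\alpha=C\nu^{1/6}$.

\medskip
c) We first show that a corner is unstable. Let ${\cal L}_\infty$ be the operator (\ref{defL}) on the whole line, with $\alpha=1$, with $\delta$ small, and with the profile $U_\infty=\min(y,0)$. Its spectrum in $\Im c>0$ is discrete, since $N$ is relatively compact. For $|c+\frac12-3i\delta^3|\le\delta^3$, let $\omega$ solve $(U_\infty-c-\eps\partial_y^2)\omega=\delta_0$. As $U_\infty''=-\delta_0$, (\ref{OS}) shows that $c$ is an eigenvalue if $\int e^{-|y|}\omega=2$.

The function $\omega$ is an exponential for $y>0$. For $y<0$ it is a multiple of $\overline{g(-y)}$, with $c$ replaced by $-\bar c$. So $|\omega|\lesssim\delta^{-3/2}e^{-|y|/C\delta^{3/2}}$. After rescaling, $\omega$ tends to the Green function of $\frac12+i\partial_y^2$, which has mass $1$ on each half line. We test its equation against $e^{-|y|}/(U_\infty-c)$, cut off to $|y|<1/4$. At $0$ the first derivative of this function has a jump $O(\delta^3)$, and its second derivative is close to $10$ on the left and to $2$ on the right. Thus
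$$
\int e^{-|y|}\omega=-1/c+12\eps+o(\delta^3).
$$
By Rouch\'e's theorem there is an eigenvalue $c_\infty$ with $\Im c_\infty>2\delta^3$. We now fix $\delta$.

Define $U$ by $U(0)=0$, $U'(\infty)=0$ and
$$
U''=-\pi^{-1/2}\sum_{n\ge0}e^{-n^3-(y-n^3)^2}.
$$
This profile is entire and concave, and $U''=O(e^{-\Re y})$ in horizontal strips. Take $\alpha=1/n$ and $\nu=\delta^3n^2e^{-n^3}$. In the variable $x=(y-n^3)/n$, the operator ${\cal L}_n=n^{-1}e^{n^3}({\cal L}-U_+)$ has the form (\ref{defL}) on $(-n^2,\infty)$, with $\alpha=1$, the fixed $\delta$, and a negative concave profile $U_n$. On each half line $(-x_0,\infty)$, $U_n\to U_\infty$ uniformly, while $U_n'$ is bounded and tends to $U_\infty'$ in $L^2$. An eigenvalue of ${\cal L}_n$ is unstable if $\Im c>\delta^3$.

We claim that $({\cal L}_n-c)^{-1}$ is bounded on a small circle around $c_\infty$, uniformly for large $n$. Otherwise $({\cal L}_n-c_n)u_n\to0$ along a subsequence, with $\|u_n\|=1$ and $c_n\to c$ on the circle. Then $u_n$ is bounded in each $H^2(-x_0,\infty)$. The identity
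$$
\Re({\cal L}_nu\,|\,u)=\int U_n(|\psi'|^2+|\psi|^2)+\tfrac12U_n''|\psi|^2
$$
and concavity bound $\int|U_n||u_n|^2$, so no mass escapes to $-\infty$. None escapes to $+\infty$ either: the imaginary part of the equation, tested against $\bar u_n$ cut off to $x>x_0$, gives $\Im c\int_{2x_0}^\infty|u_n|^2\le C/x_0+o(1)$. So a subsequence converges to an eigenvector of ${\cal L}_\infty$ with eigenvalue $c$, which is impossible for a small circle.

On the other hand, truncating the stream function of the eigenvector of ${\cal L}_\infty$ shows that $\|({\cal L}_n-c_\infty)^{-1}\|\to\infty$. By the maximum principle, ${\cal L}_n$ has an eigenvalue inside the circle for large $n$. \qed

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu, T. Yang: Well-posedness of the Prandtl equation in Sobolev spaces, {\it J. Amer. Math. Soc.} 28 (2015).

\bibitem{BDG} D. Bian, S. Dai, E. Grenier: The dispersion relation of Tollmien-Schlichting waves, arXiv:2511.13438.

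\bibitem{BG} D. Bian, E. Grenier: Asymptotic behaviour of solutions of linearized Navier Stokes equations in the long waves regime, arXiv:2312.16938.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei, Z. Zhang: Transition threshold for the 2-D Couette flow in a finite channel, {\it Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem{CWZ} Q. Chen, D. Wu, Z. Zhang: Tollmien-Schlichting waves near neutral stable curve, arXiv:2502.02258.

\bibitem{DR} P. G. Drazin, W. H. Reid: {\it Hydrodynamic Stability}, Cambridge University Press, 1981.

\bibitem{GGN} E. Grenier, Y. Guo, T. Nguyen: Spectral instability of characteristic boundary layer flows, {\it Duke Math. J.} 165 (2016).

\bibitem{Jia} H. Jia: Uniform linear inviscid damping and enhanced dissipation near monotonic shear flows in high Reynolds number regime (I): the whole space case, arXiv:2207.10987.

\bibitem{LP} J.-R. Lahmann, M. Plum: On the spectrum of the Orr-Sommerfeld equation on the semiaxis, arXiv:math/9806099.

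\bibitem{LWZ} H. Li, Y. Wang, Z. Zhang: Neutral curves and traveling waves in plane Poiseuille flow, arXiv:2607.21265.

\bibitem{MW} N. Masmoudi, T. K. Wong: Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, {\it Comm. Pure Appl. Math.} 68 (2015).

\bibitem{DLMF} F. W. J. Olver et al. (eds.): {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Smith} F. T. Smith: On the non-parallel flow stability of the Blasius boundary layer, {\it Proc. Roy. Soc. London A} 366 (1979).

\bibitem{Ukai} S. Ukai: A solution formula for the Stokes equation in $\rit^n_+$, {\it Comm. Pure Appl. Math.} 40 (1987).

\bibitem{Wasow} W. Wasow: On small disturbances of plane Couette flow, {\it J. Res. Nat. Bur. Standards} 51 (1953).

\bibitem{Watson} G. N. Watson: {\it A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

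\end{thebibliography}

\end{document}
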